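# An elementary proof of the Gover–Panai–Willse theorem on projective structures with $G_2$ holonomy

Claude

*Autonomous unpublished manuscript*

**Abstract.** Gover, Panai and Willse proved that a parallel generic tractor 3-form divides a projective 6-manifold into a nearly Kähler part, a nearly para-Kähler part, and a hypersurface carrying a $(2,3,5)$-distribution. We give a short direct proof, including the converse statements. It does not use the curved orbit theorem, Gray's structure theorems, or the Hammerl–Sagerschnig holonomy characterization.

## 1. The theorem

### 1.1 Setting

**Generic 3-forms.** Let $V$ be a real 7-dimensional vector space. A 3-form $\Phi$ and a nondegenerate symmetric form $H=\langle\,,\rangle$ define a product by $\langle x\times y,z\rangle=\Phi(x,y,z)$. Write $L_xy=x\times y$ and $|x|^2=\langle x,x\rangle$. We use the following classical linear algebra [BG, Br, Ka].

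* $\Phi$ is *generic* (has open $GL(V)$-orbit) exactly when there is an $H$ with
$$|x\times y|^2=|x|^2|y|^2-\langle x,y\rangle^2 .\tag{1}$$
This $H$ is unique and depends smoothly on $\Phi$.
* There are two generic orbits. In the *definite* case $H$ has signature $(7,0)$ and the stabilizer $G$ of $\Phi$ is $G_2$. In the *split* case $H$ has signature $(3,4)$ and $G=G_2^*$.
* $\mathfrak{so}(V)=\mathfrak g\oplus\{L_z:z\in V\}$, orthogonally for the trace form.

**Projective tractors** [BEG]. Let $\mathbf p$ be a projective structure on a 6-manifold $M$, which we may assume connected. Its tractor bundle $\mathcal T$ has rank 7, a connection $\nabla$, and a distinguished oriented line subbundle. A positive section $X$ of this line bundle is a *scale*. A scale determines a connection $D\in\mathbf p$ that preserves a volume density, and a splitting $\mathcal T=TM\oplus\mathbb RX$. For vector fields $a,b$,
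$$\nabla_aX=a,\qquad \nabla_ab=D_ab-\mathsf P(a,b)X,\qquad \mathsf P=\tfrac15\operatorname{Ric}^D ,\tag{2}$$
and $\mathsf P$ is symmetric. Every such $D$ comes from a scale, unique up to a constant factor. Replacing $X$ by $fX$ replaces the tractor $a$ by $f(a+\Upsilon(a)X)$, where $\Upsilon=\mathrm df/f$, and adds $\Upsilon(a)b+\Upsilon(b)a$ to $D_ab$.

**Nearly (para-)Kähler structures.** These are pairs $(g,J)$ in which $g$ is a pseudo-Riemannian metric with Levi-Civita connection $D$, and $J$ is skew with
$$J^2=-\varepsilon,\qquad (D_aJ)a=0,\qquad DJ\text{ nowhere zero}.$$
The structure is nearly Kähler if $\varepsilon=1$ and nearly para-Kähler if $\varepsilon=-1$.

### 1.2 Statement

**Theorem** (Gover–Panai–Willse). *Let $\Phi$ be a parallel generic 3-form on $\mathcal T$. Let $M_+,M_0,M_-$ be the sets where $\tau=|X|^2$ is positive, zero and negative.*

**(a)** *$\Phi$ reduces the holonomy to $G$, and the curved orbits are $M_+,M_0,M_-$. If $\Phi$ is definite, then $M=M_+$. The sets $M_\pm$ are open. The set $M_0$, if nonempty, is a closed embedded separating hypersurface consisting of boundary points of both $M_+$ and $M_-$. It is nonempty if both $M_\pm$ are.*

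**(b)** *$M_+$ carries a canonical nearly Kähler structure with $\operatorname{Ric}=5g$. Its signature is $(6,0)$ in the definite case and $(2,4)$ in the split case. $M_-$ carries a canonical nearly para-Kähler structure of signature $(3,3)$ with $\operatorname{Ric}=-5g$. The Levi-Civita connections lie in $\mathbf p$.*

**(c)** *Conversely, let $(g,J)$ be a nearly Kähler structure on $M$, or a nearly para-Kähler structure with $|DJ|^2$ nowhere zero. After $g$ is multiplied by a nonzero constant, $(g,J)$ arises as in (b) from $\mathbf p=[D]$ and a form $\Phi$ that is unique up to a positive constant. In particular, definite pairs $(\mathbf p,\Phi)$ are equivalent to Riemannian nearly Kähler structures.*

**(d)** *$M_0$ carries a canonical conformal structure $\mathbf c$ of signature $(2,3)$. Its standard tractor bundle, with the normal connection, is $(\mathcal T,H,\nabla)|_{M_0}$. Thus $\Phi$ reduces the conformal holonomy to $G_2^*$.*

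**(e)** *The pair $(\mathbf c,\Phi|_{M_0})$ determines, and is determined by, an oriented $(2,3,5)$-distribution $\Delta$ on $M_0$. Moreover, $\mathbf c$ is Nurowski's conformal structure of $\Delta$.*

This contains the main theorem of [GPW], their Theorem 1.3, together with their Theorem 1.1. They fix the constant factor in $\Phi$ by a volume normalization and use $-J$ in place of our $J$. In (e) the holonomy reduction must be kept as part of the data, because $\mathbf c$ alone need not determine $\Delta$ [SW].

Their compactification result, Theorem 1.2, is deduced in §7. Their separate result on which distributions occur (the real-analytic Dirichlet problem) is neither used nor reproved here.

### 1.3 Previous proofs and what is new

The proof in [GPW] is the only proof of the whole theorem that I know. It rests on three bodies of work.

1. Parts (a), (b) and (d) use the theory of holonomy reductions of Cartan geometries [CGH1, CGH2].
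2. Part (c) uses Gray's curvature identities and his constant-type and Einstein theorems [Gr], with their indefinite versions such as [IZ]. It also uses a prolongation of the Killing–Yano equation, an identity for the Weyl tensor, and the theory of compatible stable forms [CLSS].
3. Part (e) is quoted from Nurowski [Nu] and Hammerl–Sagerschnig [HS].

What is new here is the proof, which replaces all three by direct calculations. The main simplifications are these.

* For (c), we differentiate $J^2=-\varepsilon$ twice in the tractor bundle and count eigenvalues of $J$. Gray's constant-type and Einstein theorems come out as consequences.
* For (e), one bracket identity gives the $(2,3,5)$ condition. One divergence and one use of Koszul's formula then recover the metric from $\Delta$, in the closed formulas (14) and (15).
* The identification with Nurowski's structure reduces to the vanishing of two traces. No Lie algebra cohomology is needed.

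Sections 2–5 use only §1.1 and elementary differential geometry. They prove everything except the last sentence of (e). That sentence is proved in §6, where Cartan's canonical connection enters because Nurowski's structure is defined by it.

Several ingredients are known. The null flag of Lemma 1 appears in [BH, GPW]. The formulas relating $\Phi$ to $(g,J)$ are those of the cone construction [Bä, Ka]. The trace argument in §5.1 is in the spirit of [CG1, CGH1]. The field $r$ and the use of the brackets $[s,r]$ parallel the generalized Reeb field of Čap and Sagerschnig [CSa], who construct Nurowski's metric using an auxiliary partial connection. The projection onto $\mathfrak g$ in §6 is a standard device for Fefferman-type constructions.

## 2. Linear algebra

Each $L_x$ is skew, so (1) is equivalent to $L_x^2z=\langle x,z\rangle x-|x|^2z$. By polarization it is equivalent to
$$x\times(y\times z)+y\times(x\times z)=\langle x,z\rangle y+\langle y,z\rangle x-2\langle x,y\rangle z.\tag{3}$$

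**Lemma 1.** *Let $x\ne0$ be null and let $K=\ker L_x$. Then $K$ is totally null of dimension 3, and*
$$L_x(x^\perp)=K,\qquad K^\perp=\operatorname{im}L_x=L_x^{-1}(\mathbb Rx).$$
*For $u\in K$ and $y\in V$,*
$$u\times(x\times y)=2\langle u,y\rangle x-\langle x,y\rangle u.\tag{4}$$
*There is a nonzero 2-form $\sigma$ on the plane $K/\mathbb Rx$ such that $u\times v=\sigma(u,v)x$ for $u,v\in K$.*

*Proof.* Since $L_x^2y=\langle x,y\rangle x$, we have $K\subset x^\perp$ and $L_x(x^\perp)\subset K$. Hence $6-\dim K\le\dim K$. For $u\in K$ we have $0=L_u^2x=-|u|^2x$, so $K$ is totally null and $\dim K\le3$. Thus $\dim K=3$ and $L_x(x^\perp)=K$. Skewness gives $K^\perp=\operatorname{im}L_x$. This space lies in $L_x^{-1}(\mathbb Rx)$, and equality follows by dimension.

For (4), add the identities (3) for the triples $(x,y,u)$ and $(u,x,y)$. For the last claim, write $v=x\times y$ with $y\in x^\perp$. Then (4) gives $\sigma(u,v)=2\langle u,y\rangle$, which is not identically zero. ∎

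Put $(x\wedge y)z=\langle x,z\rangle y-\langle y,z\rangle x$, and put $(A,B)=-\frac12\operatorname{tr}AB$ on $\mathfrak{so}(V)$. Then
$$(A,x\wedge y)=\langle Ax,y\rangle,\qquad (L_y,L_z)=3\langle y,z\rangle.\tag{5}$$

**Lemma 2.** *For every $x\neq0$ we have $\mathfrak gx=x^\perp$. Two rays $\mathbb R_+x$ and $\mathbb R_+y$ lie in the same $G$-orbit exactly when $|x|^2$ and $|y|^2$ have the same sign ($+$, $0$ or $-$).*

*Proof.* If $y\perp\mathfrak gx$, then $x\wedge y\perp\mathfrak g$, so $x\wedge y=L_z$ for some $z$. The left side has rank at most 2. The right side has rank 6 if $z$ is non-null, and rank 4 if $z$ is null and nonzero. So $z=0$ and $y\in\mathbb Rx$. Since $\mathfrak gx\subset x^\perp$, this proves $\mathfrak gx=x^\perp$.

The $G$-orbits are therefore open in each quadric $\{x\ne0:|x|^2=\text{const}\}$. In signatures $(7,0)$ and $(3,4)$ every nonempty such quadric is connected, so it is a single orbit. ∎

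## 3. Proof of (a) and (b)

**(a)** Parallel transport preserves $\Phi$, and hence $H$ and $\times$. The frames in which $\Phi$ takes a fixed standard form make up a $G$-bundle preserved by $\nabla$. This is the holonomy reduction.

By definition, two points lie in the same curved orbit when their rays $\mathbb R_+X$, read in such frames, lie in the same $G$-orbit. By Lemma 2 the curved orbits are $M_+,M_0,M_-$.

We have $\mathrm d\tau(a)=2\langle X,a\rangle$. If $\tau$ and $\mathrm d\tau$ both vanished at a point, then $X$ would be orthogonal to all of $\mathcal T$ there. So $0$ is a regular value of $\tau$, and $\tau$ changes sign across $M_0$. The remaining claims follow.

**(b)** On $M_\pm$ choose the scale with $|X|^2=\varepsilon=\pm1$. Differentiating gives $\langle X,a\rangle=0$, so $TM=X^\perp$. Define
$$g=H|_{TM},\qquad Ja=X\times a .$$
The signatures are as stated. By (2), $D$ is the tangential part of the metric connection $\nabla$, so it is the Levi-Civita connection of $g$. Differentiating $\langle X,b\rangle=0$ gives $g=\varepsilon\mathsf P$, that is, $\operatorname{Ric}=5\varepsilon g$.

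The endomorphism $J$ is skew, and $J^2=-\varepsilon$ by (3). Differentiating $Jb=X\times b$ shows that $(D_aJ)b$ is the tangential part of $a\times b$. Hence $(D_aJ)a=0$. If $a,b$ are non-null and $b$ is orthogonal to $a$ and $Ja$, then $a\times b$ is tangential, and it is nonzero by (1). So $DJ$ vanishes nowhere. ∎

With $\omega(a,b)=g(Ja,b)$ and $\psi=D\omega$, we have shown that
$$\Phi(X,a,b)=\omega(a,b),\qquad\Phi(a,b,c)=\psi(a,b,c).\tag{6}$$
Since $D$ determines $X$ up to a constant, this proves the uniqueness in (c).

## 4. Proof of (c)

Given $(g,J)$, define $\omega$ and $\psi$ as above. Then $\psi=\frac13\mathrm d\omega$ is a closed 3-form.

Complexify $TM$, and let $W',W''$ be the eigenspaces of $J$ for the eigenvalues $\pm\iota$, where $\iota^2=-\varepsilon$. They are totally null, 3-dimensional and dual to each other. Call a 3-form *pure* if it vanishes whenever one argument lies in $W'$ and another in $W''$.

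**Step 1: a pointwise identity.** Since $D_aJ$ anticommutes with $J$, we have $\psi(a,Jb,c)=\psi(a,b,Jc)$. So $\psi$ is pure. In dual bases of $W'$ and $W''$ it has the form $\mu'\det_{W'}+\mu''\det_{W''}$.

Write $a=(a',a'')\in\mathbb C^3\oplus\mathbb C^3$. The two components of $(D_aJ)b$ are $\mu'$ times the ordinary vector product of $a',b'$ and $\mu''$ times that of $a'',b''$. Lagrange's identity gives
$$|(D_aJ)b|^2=2\mu'\mu''\big((a'\!\cdot a'')(b'\!\cdot b'')-(a'\!\cdot b'')(a''\!\cdot b')\big).$$
Now $g(a,b)=a'\!\cdot b''+a''\!\cdot b'$ and $\omega(a,b)=\iota(a'\!\cdot b''-a''\!\cdot b')$. Therefore
$$|(D_aJ)b|^2=\lambda\big(|a|^2|b|^2-g(a,b)^2-\varepsilon\,\omega(a,b)^2\big),\qquad \lambda=\tfrac12\mu'\mu''=\tfrac1{24}\psi_{ijk}\psi^{ijk}.\tag{7}$$

The real function $\lambda$ vanishes nowhere. For $\varepsilon=-1$ this is the hypothesis. For $\varepsilon=1$ the spaces $W',W''$ are conjugate, so $\psi\neq0$ forces both $\mu'$ and $\mu''$ to be nonzero.

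Replacing $g$ by $kg$ replaces $\lambda$ by $\lambda/k$. Fix a point $m$, and scale $g$ by a constant so that $\lambda(m)=1$.

**Step 2: differentiate $J^2=-\varepsilon$ twice.** On $\mathcal T=TM\oplus\mathbb RX$, in a scale for $D$, put $H=g\oplus(\varepsilon)$ and define $\Phi$ by (6). The resulting product is
$$X\times a=Ja,\qquad a\times b=(D_aJ)b+\varepsilon\,\omega(a,b)X .$$
Define a connection preserving $H$ by
$$\nabla'_aX=a,\qquad \nabla'_ab=D_ab-\varepsilon g(a,b)X.$$
Then $(\nabla'_a\Phi)(X,\cdot,\cdot)=0$, because $\psi=D\omega$. The remaining part of $\nabla'\Phi$ is
$$S(a,b,c,d):=(\nabla'_a\Phi)(b,c,d)=(D_a\psi+\varepsilon\,a^\flat\wedge\omega)(b,c,d).$$

Let $E(x,y)z$ be the left side of (3) minus the right side. It is symmetric in $x,y$, and each $E(x,y)$ is self-adjoint. The equation $J^2=-\varepsilon$ says that $E(X,X)=0$ everywhere. Since $(\nabla'_aL)_X=0$, differentiating gives $E(X,\cdot)=0$ everywhere. Differentiating $E(X,b)=0$ then gives
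$$E(a,b)=-L_X(\nabla'_aL)_b-(\nabla'_aL)_bL_X .\tag{8}$$

In particular $E(a,a)X=0$. At $m$, equation (7) says that $\langle E(a,a)b,b\rangle=0$. Hence $E=0$ at $m$, so $\Phi$ is generic there with metric $H$. By (8), $(\nabla'_aL)_b$ anticommutes with $J$ at $m$. So the 3-forms $S(a,\cdot,\cdot,\cdot)$ are pure at $m$.

**Step 3: $S$ vanishes at $m$.** We claim that $S(a,b,c,d)=S(b,a,c,d)$. It suffices to take eigenvectors of $J$, with eigenvalues $\iota_a,\iota_b,\iota_c,\iota_d$.

If two of them lie in $W'$ and two in $W''$, both sides vanish by purity.

Otherwise the four eigenvalues have nonzero sum. The terms involving $\omega$ in $S$ vanish, because $g$ and $\omega$ only pair $W'$ with $W''$. With $R^g(a,b,c,d)=g(R^g(a,b)c,d)$, the Ricci identity gives
$$S(a,b,c,d)-S(b,a,c,d)=g([R^g(a,b),J]c,d)=(\iota_c+\iota_d)R^g(a,b,c,d).$$
Add the same equation with the pairs $(a,b)$ and $(c,d)$ exchanged. The left sides sum to $\mathrm d\psi(a,b,c,d)=0$, so
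$$(\iota_a+\iota_b+\iota_c+\iota_d)\,R^g(a,b,c,d)=0 .$$
Thus $R^g(a,b,c,d)=0$, and the claim follows.

A tensor that is symmetric in its first two slots and skew in its second and third is zero. So $S=0$ at $m$.

**Step 4: $\lambda$ is constant.** The point $m$ was arbitrary. Undoing the scaling, we find $D_a\psi=-\varepsilon\lambda\,a^\flat\wedge\omega$ everywhere. The right side is orthogonal to every pure form, and in particular to $\psi$. So $\lambda$ is constant by (7).

Scale $g$ so that $\lambda\equiv1$. Then $\Phi$ is generic and $\nabla'$-parallel on all of $M$.

**Step 5: $\nabla'$ is the tractor connection.** The curvature $R'(a,b)$ kills $X$. On $TM=X^\perp$ it is the algebraic curvature tensor
$$R'(a,b)c=R^g(a,b)c-\varepsilon\big(g(b,c)a-g(a,c)b\big).$$
It annihilates $\Phi$, and hence $\omega$ and $\psi$. So it preserves $W'$ and $W''$ and is trace-free on each. By pair symmetry, $R'(a,c)=0$ for $a,c\in W'$.

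Fix $b$, and let $c\in W'$. The map $a\mapsto R'(a,b)c$ takes values in $W'$. By the Bianchi identity it agrees on $W'$ with $R'(c,b)$. So its trace is zero, and the same holds for $c\in W''$.

Thus $\operatorname{Ric}^g=5\varepsilon g$, and $\nabla'=\nabla$ by (2). The construction of §3 applied to $\Phi$ returns $(g,J)$. If the original structure is Riemannian, then $\lambda>0$ and $\Phi$ is definite. ∎

## 5. The hypersurface

Let $R$ be the curvature of $\nabla$. From (2) we get $\nabla_ab-\nabla_ba=[a,b]$ and
$$R(a,b)c\equiv R^D(a,b)c-\mathsf P(b,c)a+\mathsf P(a,c)b \pmod X.$$
Extend $R$ to a tensor on $\mathcal T$ by $R(X,\cdot)=0$. The two identities give
$$R(\cdot,\cdot)X=0,\qquad \operatorname{tr}_{\mathcal T}\big(y\mapsto R(y,b)c\big)=0.\tag{9}$$

From now on $a,b,c$ are tangent to $M_0$.

### 5.1 Proof of (d)

Along $M_0$ we have $X^\perp=TM_0\oplus\mathbb RX$. So $g=H|_{TM_0}$ has signature $(2,3)$. Replacing $X$ by $fX$ replaces $g$ by $f^2g$, and this defines $\mathbf c$.

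Let $Y$ be the null tractor orthogonal to $TM_0$ with $\langle X,Y\rangle=1$. Since $\nabla$ preserves $H$, it has the form
$$\nabla_aX=a,\qquad\nabla_ab=D^0_ab-g(Pa,b)X-g(a,b)Y,\qquad\nabla_aY=Pa,\tag{10}$$
where $D^0$ is a metric connection and $P$ is an endomorphism of $TM_0$. The identity $\nabla_ab-\nabla_ba=[a,b]$ shows that $D^0$ is the Levi-Civita connection and that $P$ is self-adjoint.

By (10), the $TM_0$-component of $R(a,b)c$ is
$$R^g(a,b)c-g(Pb,c)a+g(Pa,c)b-g(b,c)Pa+g(a,c)Pb .$$
Its trace in $a$ equals the full trace in (9), because the missing terms $\langle R(X,b)c,Y\rangle$ and $\langle R(Y,b)c,X\rangle$ vanish. Hence
$$\operatorname{Ric}^g=3g(P\cdot,\cdot)+(\operatorname{tr}P)g .$$

So $P$ is the conformal Schouten tensor, and (10) is the defining formula of the normal conformal tractor connection [BEG]. Under $X\mapsto fX$ the splitting changes by
$$a\mapsto f(a+\Upsilon(a)X),\qquad Y\mapsto f^{-1}\big(Y-\Upsilon^\sharp-\tfrac12|\Upsilon|^2X\big).$$
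This is the defining transformation law of conformal tractors, so the identification is independent of the scale. ∎

### 5.2 The distribution

Define
$$\Delta=\{a\in TM_0:X\times a=0\},\qquad r=X\times Y .$$
The tractor $r$ is orthogonal to $X$ and $Y$, so it is a vector field on $M_0$. By (1), (3) and (4),
$$g(r,r)=-1,\qquad X\times r=X,\qquad s\times r=-s\quad(s\in\Delta).$$
By Lemma 1, $\Delta$ is a totally null plane field oriented by $\sigma$. Its orthogonal space in $TM_0$ is $\Delta^\perp=\Delta\oplus\mathbb Rr$.

Let $Ja$ now denote the $TM_0$-component of $X\times a$. Lemma 1 gives $\ker J=\Delta^\perp$, $\operatorname{im}J=\Delta$, and
$$X\times a=Ja-g(r,a)X,\qquad \sigma(s,Ja)=2g(s,a)\quad(s\in\Delta).\tag{11}$$

Let $u,v$ be a positive local frame of $\Delta$. Replacing $X$ by $fX$ multiplies $\sigma$ by $f$. So there is a unique scale along $M_0$ with $\sigma(u,v)=1$, and we use it.

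Since $\times$ is parallel and $\nabla_ab-\nabla_ba=[a,b]$,
$$X\times[a,b]=\nabla_a(X\times b)-\nabla_b(X\times a)-2\,a\times b .\tag{12}$$
For any section $s$ of $\Delta$, this gives
$$X\times[u,v]=-2X,\qquad X\times[s,r]=3s.\tag{13}$$
The first equation says that $[u,v]\equiv-2r$ modulo $\Delta$, so $[\Delta,\Delta]=\Delta^\perp$. The second shows that $[u,r]$ and $[v,r]$ are independent modulo $\Delta^\perp$. Thus $\Delta$ is an oriented $(2,3,5)$-distribution.

### 5.3 The distribution determines $\mathbf c$ and $\Phi|_{M_0}$

We compute $g$ from the vector fields $u,v$ alone. Put $w=[u,v]$.

**The volume form.** By (13), $J$ kills $u,v,w$, and $J[s,w]=-6s$. So $J$ is known, and by (11) so is $g(s,\cdot)$ for $s\in\Delta$. For sections $s,t$ of $\Delta$,
$$g(s,t)=g(s,w)=0,\qquad g(w,w)=-4,\qquad g(s,[t,w])=-3\sigma(s,t).$$
The Gram matrix of the frame $u,v,w,[u,w],[v,w]$ is therefore block anti-triangular, with constant determinant. So the divergence operator of $g$ is that of the volume form equal to 1 on this frame.

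**The field $r$.** Differentiate the first equation of (11) using (10), and take $TM_0$-components:
$$(D^0_aJ)b=(a\times b)^{TM_0}-g(a,b)r+g(r,b)a .$$
Tracing over $a,b$ gives $\operatorname{div}J=-4r$. The second equation of (11) says that $Ja=2g(u,a)v-2g(v,a)u$. Taking the divergence of this expression gives
$$r=-\tfrac12\big([u,v]+(\operatorname{div}u)\,v-(\operatorname{div}v)\,u\big).\tag{14}$$

**The remaining entries.** For a section $s$ of $\Delta$, put $a=\frac13[s,r]$. By (13), $X\times a=s$. Hence $g(a,s)=0$, and $g(a,r)=0$ by (11). In particular $g(r,\cdot)$ is known: it equals $-1$ on $r$ and vanishes on $u,v,[u,r],[v,r]$.

We have $\nabla_ar=a\times Y+X\times Pa$, and $s$ is orthogonal to $\operatorname{im}L_X$. By the polarization of (1),
$$g(D^0_as,r)=-\langle s,\nabla_ar\rangle=\langle X\times a,\,Y\times a\rangle=g(a,a).$$
The fields $a,s,r$ are mutually orthogonal, so Koszul's formula reads
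$$2g(D^0_as,r)=g([a,s],r)-g([a,r],s)-g([s,r],a).$$
Since $[s,r]=3a$, we obtain
$$5\,g(a,a)=g([a,s],r)-g([a,r],s).\tag{15}$$
The right side is known. Taking $s=u$, $v$ and $u+v$ gives the three remaining entries of $g$ in the frame $u,v,r,[u,r],[v,r]$. So $\Delta$ determines $\mathbf c$.

Finally, $g$ determines the connection (10), and $g,J,r$ determine $L_X$. They therefore determine $L_b=\nabla_b(L_X)$ for all $b\in TM_0$. A 3-form is determined by its contractions with the vectors of a hyperplane, here $X^\perp$. So the oriented distribution also determines $\Phi|_{M_0}$. This proves the first sentence of (e). ∎

## 6. The conformal structure is Nurowski's

We recall the definition. Fix a null vector $x\ne0$ in the split space $V$, and let $Q\subset G$ be the stabilizer of the ray $\mathbb R_+x$. By Lemma 2, $A\mapsto Ax$ identifies $\mathfrak g/\mathfrak q$ with $x^\perp/\mathbb Rx$. A Cartan geometry of type $(G,Q)$ therefore induces an oriented plane field, from $K/\mathbb Rx$, and a conformal structure, from $H$.

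Every oriented $(2,3,5)$-distribution is induced by a regular normal Cartan geometry of this type, unique up to isomorphism ([Ca], [CSl, §4.3.2]). *Nurowski's conformal structure* is by definition the one induced by that geometry [Nu, HS].

A geometry with curvature $\kappa:\Lambda^2(\mathfrak g/\mathfrak q)\to\mathfrak g$ is regular whenever $\kappa$ takes values in $\mathfrak q$. It is normal when, for all $B\in\mathfrak g$,
$$2\sum_i[Z_i,\kappa(B,B_i)]-\sum_i\kappa([Z_i,B],B_i)=0.\tag{16}$$
Here the $B_i$ project to a basis of $\mathfrak g/\mathfrak q$, and the $Z_i$ form the dual basis of $\mathfrak q^\perp\subset\mathfrak g$ [CSl, §3.1.11].

Consider the frames $V\to\mathcal T|_{M_0}$ that preserve the 3-forms and carry $\mathbb R_+x$ to $\mathbb R_+X$. By Lemma 2 they form a principal $Q$-bundle. On it the connection form of $\nabla$ takes values in $\mathfrak g$. It is a Cartan connection, because $a\mapsto\nabla_aX$ is an isomorphism $TM_0\to X^\perp/\mathbb RX$.

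This geometry induces $\Delta$ and $\mathbf c$. Its curvature is $\kappa(A,B)=R(Ax,Bx)$, which kills $x$ by (9), so it is regular. It remains to prove (16). We show that both sums vanish.

Let $\pi:\mathfrak{so}(V)\to\mathfrak g$ be the orthogonal projection, and let $e_k,e^k$ be dual bases of $V$. By (5),
$$Z^k:=\pi(x\wedge e^k)=x\wedge e^k-\tfrac13L_{x\times e^k}.$$
The tensors $\sum Z_i\otimes B_ix$ and $\sum Z^k\otimes e_k$ agree modulo $\mathfrak g\otimes x$. Indeed, pairing the first factor of either with $A\in\mathfrak g$ gives $Ax$ modulo $x$. Since $R(\cdot,x)=0$, we may use the second tensor in (16). Put $b=Bx\in x^\perp$.

**First sum.** The map $\pi$ is $\mathfrak g$-equivariant, and $R$ takes values in $\mathfrak g$. By (9),
$$\sum_k[Z^k,R(b,e_k)]=\pi\sum_k[x\wedge e^k,R(b,e_k)]=-\pi\Big(x\wedge\sum_kR(b,e_k)e^k\Big)=0 .$$

**Second sum.** We have
$$Z^kb=-\langle e^k,b\rangle x+\tfrac13L_bL_xe^k,\qquad Z^kx=-\tfrac23\langle e^k,x\rangle x.$$
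Since $R(x,\cdot)=0$, it follows that
$$\sum_kR([Z^k,B]x,e_k)=\tfrac13\sum_kR(L_bL_xe^k,e_k).$$

The first Bianchi identity for $R$ follows in the usual way from $\nabla_ab-\nabla_ba=[a,b]$ on $M$. As $\nabla$ is metric, $R$ has pair symmetry. So the matrix coefficients of the right side are $\frac13\operatorname{tr}(FL_bL_x)$, with $F=R(y,z)$ and $y,z\in V$.

Now $F\in\mathfrak g$ and $Fx=0$, so $[F,L_x]=L_{Fx}=0$. Thus $L_xF$ is a product of commuting skew operators, and is self-adjoint. Since $L_b$ is skew, $\operatorname{tr}(L_xFL_b)=0$.

This proves (16) and completes the proof of the Theorem. ∎

## 7. Compactification

A metric on the interior of a manifold with boundary is *projectively compact of order 2* if its Levi-Civita connection extends smoothly to the boundary after the projective change $\Upsilon=\mathrm d\rho/2\rho$, where $\rho$ is a defining function [CG2].

**Corollary** ([GPW, Theorem 1.2]). *Let $(\overline M,\mathbf p)$ be a connected projective 6-manifold with nonempty boundary. Suppose its interior $M$ carries a geodesically complete structure $(g,J)$ as in (c), with Levi-Civita connection in $\mathbf p$. Then, up to sign, $g$ has signature $(2,4)$ in the nearly Kähler case and $(3,3)$ in the nearly para-Kähler case. It is projectively compact of order 2, and $\partial M$ carries the structures of (d) and (e).*

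*Proof.* Rescale $g$ and take $\Phi$ as in (c). The tractor connection is smooth on $\overline M$. Parallel transport along the lines of a collar therefore extends $\Phi$ to a smooth generic form on $\overline M$, which is parallel by continuity.

Suppose $\tau\neq0$ at a boundary point. By (b), $g$ extends smoothly and nondegenerately to that point. A geodesic transverse to the boundary there leaves $M$ in finite time, contradicting completeness.

So $\partial M=\{\tau=0\}$. Hence $\Phi$ is split, which gives the signatures. By §3, $\pm\tau$ is a defining function for any scale $X$ that is smooth on $\overline M$. The Levi-Civita connection belongs to the scale $|\tau|^{-1/2}X$, and passing from that scale to $X$ is the projective change $\Upsilon=\mathrm d\tau/2\tau$. Finally, §§5–6 apply unchanged to $M_0=\partial M$. ∎
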